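\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Quot}{\mathsf{Quot}}
\DeclareMathOperator{\Hilb}{\mathsf{Hilb}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\rat}{rat}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathrm{H}}
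\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\ba}{{\boldsymbol{a}}}

\title{Purity for Quot schemes on surfaces by restriction to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia have shown that, for a vector bundle $\SE$ on a smooth quasiprojective surface $S$, the direct image of the constant mixed Hodge module along $\Quot^n(\SE)\to\Sym^n(S)$ is pure. We give a short proof. We compute the ordinary cohomology sheaves of this direct image over the symmetric product of one curve in $S$, by linear algebra, and observe that they are determined by this restriction. The explicit decomposition of the direct image comes out of the same argument. Only formal properties of mixed Hodge modules are used.
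\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Quot-to-Chow morphism}
Fix a smooth quasiprojective complex surface $S$ and a locally free sheaf $\SE$ of rank $r\geq1$ on it. Sending a length $n$ quotient of $\SE$ to its support, counted with multiplicities, defines the proper \emph{Quot-to-Chow morphism}
\[
\pi\colon\Quot^n(\SE)\longrightarrow\Sym^n(S).
\]
This note is about the complex
\[
\CF_{n,\SE}=\pi_*\BQ_{\Quot^n(\SE)}\in\D^{\mathrm b}(\MHM(\Sym^n(S))).
\]
For $r=1$ the source of $\pi$ is the Hilbert scheme of points, which is smooth, and $\CF_{n,\SE}$ was computed by G\"ottsche--Soergel \cite{GS}. For $r,n\geq2$ the source is singular, and there is no general reason for $\CF_{n,\SE}$ to be pure.

\subsection{Purity and decomposition}
Our goal is a new proof of the following theorem of Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia.

\begin{thm}[{\cite[Thm.~A]{JKMRS}}; Theorem~\ref{thm:purity} below]\label{thm:A}
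For all $S$, $\SE$ and $n$, the complex $\CF_{n,\SE}$ is pure of weight $0$.
\end{thm}

The proof identifies the constituents of $\CF_{n,\SE}$. To list them, put $m_i=\lfloor i/r\rfloor+1$ for $i\geq0$. A \emph{type of size $n$} is a sequence $\ba=(a_0,a_1,\dots)$ of nonnegative integers with $\sum_im_ia_i=n$. For such a type and a quasiprojective variety $X$, set
\[
e(\ba)=\sum_i i\,a_i,\qquad \Sym^{\ba}(X)=\prod_i\Sym^{a_i}(X),
\]
and consider the finite morphism
\[
\sigma_\ba\colon\Sym^\ba(X)\longrightarrow\Sym^n(X),\qquad(\Gamma_i)_i\longmapsto\sum_im_i\Gamma_i .
\]

\begin{thm}[{\cite[Thm.~B]{JKMRS}}; Section~\ref{sec:decomposition} below]\label{thm:B}
With $\BL=\BQ(-1)[-2]$, one has
\[
\CF_{n,\SE}\simeq\bigoplus_{\ba\text{ of size }n}\sigma_{\ba*}\BQ_{\Sym^\ba(S)}\otimes\BL^{e(\ba)}.
\]
\end{thm}

In \cite{JKMRS}, Theorem~\ref{thm:A} is reduced to $S=\BA^2$ and proved by induction on $n$, applying hyperbolic localization to the weight-graded pieces of the perverse cohomology of $\CF_{n,\SE}$. That argument rests on Braden's theorem \cite{Braden}, on the t-exactness theorem of Braden--Mautner \cite{BM}, and on the purity of semi-nilpotent quiver varieties, due to Schiffmann--Vasserot \cite{SV}. Theorem~\ref{thm:B} is then deduced from the semisimplicity of pure complexes and the cell decomposition of Nakajima--Yoshioka \cite{NY}. We need none of these results. We work directly on $S$, for a fixed $n$, without torus actions, quiver varieties or intersection complexes.

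\subsection{Strategy of the proof}
Choose a smooth connected curve $C$ in a small affine open subset of $S$. The proof has two steps.
\begin{enumerate}
\item The quotients supported on $C$ fall into strata indexed by types, and the stratum of type $\ba$ is an iterated affine bundle of rank $e(\ba)$ over $\Sym^\ba(C)$ (Proposition~\ref{prop:strata}). Over $\Sym^n(C)$, each sheaf $R^k\pi_*\BQ$ is therefore filtered by Tate twists of the sheaves $\sigma_{\ba*}\BQ$.
\item This filtration extends from $\Sym^n(C)$ to $\Sym^n(S)$ (Proposition~\ref{prop:extension}). The reason is that a morphism from $R^k\pi_*\BQ$ to $\sigma_{\ba*}\BQ$ is specified by a linear form on a single stalk, and that stalk can be taken at a cycle on $C$.
\end{enumerate}
Thus $\CF_{n,\SE}$ is an iterated extension of the complexes in Theorem~\ref{thm:B}. These are pure because $\Sym^\ba(S)$ is a finite quotient of a smooth variety.

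The first step has several precedents. Quotients supported on a line are also central in \cite{JKMRS}, where, following \cite{BM}, they arise from an attracting locus. For $r=1$ the strata go back to Grojnowski \cite{Groj} and Nakajima \cite[Ch.~7]{Nak}. Our description of them is a version in families of the lifting argument with which Lynch \cite[Sec.~3]{Lynch}, extending work of Lustig, counts submodules of finite index. We refine the filtration used there so that its steps have rank one, as in the monomial order of Huang--Jiang \cite{HJ}. In rank one, de Cataldo--Migliorini \cite{dCM} obtained the decomposition by working with ordinary cohomology sheaves, using Nakajima's operators. The second step is, as far as we know, new in this context.

\subsection*{Conventions}
Schemes are separated and of finite type over $\BC$. Constructible sheaves are sheaves of $\BQ$-vector spaces in the analytic topology. For a complex, \emph{pure} means pure of weight $0$. An \emph{affine bundle of rank $e$} is a Zariski locally trivial fibration with fibre $\BA^e$. We write $X^l_\circ\subset X^l$ for the open set of tuples of pairwise distinct points.

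We assume that $S$ is connected. This loses nothing: for a disjoint union of surfaces, both sides of Theorem~\ref{thm:B} are, on each component of $\Sym^n(S)$, external products of the corresponding complexes for the components of $S$, and external products preserve purity.

\section{Mixed Hodge modules}

\subsection{Formal properties}
Write $\D(X)=\D^{\mathrm b}(\MHM(X))$, and $\MHS=\MHM(\mathrm{pt})$ for the category of graded-polarizable mixed Hodge structures. Here is what we use from Saito's theory.
\begin{enumerate}
\item[(H1)] The functors $f^*,f_*,f_!,f^!$ are defined on $\D(-)$, with the usual adjunctions, base change and localization triangles, and $f^!=f^*(e)[2e]$ if $f$ is smooth of relative dimension $e$. They commute with the functor $\rat\colon\D(X)\to\D^{\mathrm b}_c(X)$, which is conservative \cite[Sec.~4]{Saito}.
\item[(H2)] If $X$ is smooth, then $\BQ_X$ is pure. Purity is preserved by direct summands, extensions, tensoring with $\BL$, and pushforward along finite morphisms. If $\CF,\CF'$ are pure, then $\Hom(\CF,\CF'[1])=0$ \cite[Sec.~4.5]{Saito}.
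\item[(H3)] Besides the perverse t-structure, $\D(X)$ has a bounded t-structure for which $\rat$ is t-exact when $\D^{\mathrm b}_c(X)$ is given its \emph{ordinary} t-structure; see \cite[Rem.~4.6]{Saito} or \cite[Def.~2.1]{Tubach}.
\end{enumerate}
We always use the t-structure of (H3). We denote its cohomology functors by $\CH^k$, and call the objects of its heart \emph{Hodge sheaves}. Since $\rat$ is t-exact and conservative, exactness of a sequence of Hodge sheaves can be tested on the underlying sheaves. Likewise $f^*$ is t-exact, and $f_*$ is left t-exact, and t-exact if $f$ is finite.

If $f\colon Y\to X$ is an affine bundle of rank $e$, the counit $f_!f^!\BQ_X\to\BQ_X$ becomes an isomorphism after applying $\rat$. Hence
\begin{equation}\label{eq:affine}
f_!\BQ_Y\simeq\BQ_X\otimes\BL^e.
\end{equation}

\subsection{Morphisms to a constant sheaf}
For $H\in\MHS$, let $H_X$ denote its pullback to $X$.

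\begin{lemma}\label{lem:stalk}
Let $X$ be a smooth connected variety, $j\colon X_\circ\hookrightarrow X$ an open subset and $x\in X_\circ$. Let $\CG$ be a Hodge sheaf on $X$ whose underlying sheaf is constant on $X_\circ$. Then, for every $H\in\MHS$, taking stalks at $x$ gives a bijection
\[
\Hom(\CG,H_X)\xrightarrow{\ \sim\ }\Hom_{\MHS}(\CG_x,H).
\]
\end{lemma}

\begin{proof}
Removing a proper closed analytic subset does not disconnect a ball, so $H_X\to\CH^0(j_*H_{X_\circ})$ is an isomorphism. Therefore
\[
\Hom(\CG,H_X)=\Hom(\CG,j_*H_{X_\circ})=\Hom(j^*\CG,H_{X_\circ}).
\]
Let $V=\HH^0(X_\circ,j^*\CG)\in\MHS$. As $X_\circ$ is connected, the adjunction map $V_{X_\circ}\to j^*\CG$ is an isomorphism on underlying sheaves, hence an isomorphism. In particular $V\simeq\CG_x$. Finally,
\[
\Hom(V_{X_\circ},H_{X_\circ})=\Hom_\MHS(V,\HH^0(X_\circ,H_{X_\circ}))=\Hom_\MHS(V,H).\qedhere
\]
\end{proof}

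\section{Quot schemes and symmetric products}

\subsection{Quotients supported on a curve}
Choose an affine open subset $U=\Spec A\subset S$ on which $\SE$ is trivial, and $y\in A$ such that
\[
C=\Spec R,\qquad R=A/(y),
\]
is a nonempty smooth connected curve. For instance, take a local coordinate $y$ at some point and shrink $U$. We identify $\HH^0(U,\SE)$ with the free $A$-module of rank $r$
\[
M=A[z]/(z^r-y).
\]
Multiplication by $z$ is injective on $M$, and $M/zM=R$.

When dealing with points over a $\BC$-algebra $T$, we tensor $A$, $R$ and $M$ with $T$ without changing notation; \emph{locally free} and \emph{rank} then refer to $T$-modules. So a $T$-point of the open subscheme $\Quot^n(\SE|_U)\subset\Quot^n(\SE)$ is an $A$-submodule $K\subset M$ with $M/K$ locally free of rank $n$. It need not be stable under $z$. For $i\geq0$, define
\[
K_i=\{m\in M\mid z^im\in K\},\qquad I_i(K)=\text{the image of $K_i$ in }M/zM=R.
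\]
Thus $I_i(K)$ is the ideal of leading coefficients of the elements of $K$ divisible by $z^i$. The exact sequences
\begin{equation}\label{eq:graded}
0\longrightarrow M/K_{i+1}\xrightarrow{\ z\ }M/K_i\longrightarrow R/I_i(K)\longrightarrow0
\end{equation}
show that the $R/I_i(K)$ are the graded pieces of $M/K$, filtered by the images of the $z^iM$. Since $z^rK=yK\subset K$, we have
\begin{equation}\label{eq:nested}
I_i(K)\subset I_{i+r}(K).
\end{equation}

Given a type $\ba$ of size $n$, put $d_i=a_i+a_{i+r}+a_{i+2r}+\cdots$. This identifies types of size $n$ with sequences of nonnegative integers satisfying $d_i\geq d_{i+r}$ and $\sum_id_i=n$. Note that $d_i=0$ for $i\geq nr$. Let
\[
Y_\ba\subset\Quot^n(\SE|_U)
\]
be the locally closed subscheme on which $M/(K+z^iM)$ is locally free of rank $d_0+\dots+d_{i-1}$ for all $i\leq nr$. Equivalently, $R/I_i(K)$ is locally free of rank $d_i$ for all $i$.

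On $Y_\ba$ all terms of \eqref{eq:graded} are locally free, so $K_i$ and $I_i(K)$ commute with base change. The ideal $I_i(K)$ is a point $D_i$ of $\Hilb^{d_i}(C)=\Sym^{d_i}(C)$, that is, a relative effective Cartier divisor; in particular it is invertible. By \eqref{eq:nested}, the difference $D_i-D_{i+r}$ is a relative effective divisor of degree $a_i$. We obtain a morphism
\[
\gamma_\ba\colon Y_\ba\longrightarrow\Sym^\ba(C),\qquad K\longmapsto(D_i-D_{i+r})_i .
\]

\begin{proposition}\label{prop:strata}
\leavevmode
\begin{enumerate}
\item The $Y_\ba$, for $\ba$ of size $n$, partition $\pi^{-1}(\Sym^n(C))$. They can be numbered so that, for every $s$, the union of the first $s$ is closed in $\pi^{-1}(\Sym^n(C))$.
\item The morphism $\gamma_\ba$ is a composition of affine bundles whose ranks add up to $e(\ba)$, and $\pi|_{Y_\ba}=\sigma_\ba\circ\gamma_\ba$.
\end{enumerate}
\end{proposition}

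\begin{proof}
(1) A quotient $M/K$ of length $n$ is supported on $C$ exactly when $K\supset y^nM=z^{nr}M$. In that case the colengths $d_i$ of the $I_i(K)$ add up to $n$, and $d_i\geq d_{i+r}$ by \eqref{eq:nested}, so $K$ lies in exactly one $Y_\ba$. The functions $\dim M/(K+z^iM)$, for $i\leq nr$, are upper semicontinuous, and the strata are their common level sets. It therefore suffices to list the strata so that the sum of these functions is weakly decreasing.

(2) We use induction on the least $k$ such that $a_i=0$ for all $i\geq k$. If $\ba=0$, then $\gamma_\ba$ is the identity of a point. Otherwise, let $\ba'=(a_1,a_2,\dots)$, a type of size $n-d_0$. Since $I_i(K_1)=I_{i+1}(K)$, we have $\gamma_\ba=(\mathrm{id}\times\gamma_{\ba'})\circ\varphi$, where
\[
\varphi\colon Y_\ba\longrightarrow\Sym^{a_0}(C)\times Y_{\ba'},\qquad K\longmapsto(D_0-D_r,\,K_1).
\]
We must show that $\varphi$ is an affine bundle of rank $e(\ba)-e(\ba')=\sum_{i\geq1}a_i=d_1+\dots+d_r$.

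Fix a $T$-point $(\Gamma,K')$ of the target, and let $I\subset R$ be the product of the ideal of $\Gamma$ with $I_{r-1}(K')$. It is an invertible ideal. By \eqref{eq:graded}, the $T$-points of $Y_\ba$ above $(\Gamma,K')$ are precisely the $A$-submodules $K\subset M$ such that $K\cap zM=zK'$ and the image of $K$ in $M/zM$ is $I$. These two conditions say that $K/zK'$ is the image of an $A$-linear lift
\[
I\longrightarrow M/zK'
\]
of the inclusion $I\subset M/zM$, and this lift is unique given $K$. As $y$ kills $I$, every lift lands in the kernel $L$ of $y$ on $M/zK'$. From $y=z\cdot z^{r-1}$ we get $L=K'_{r-1}/zK'$, whence an exact sequence of $R$-modules
\[
0\longrightarrow N\xrightarrow{\ z\ }L\longrightarrow I_{r-1}(K')\longrightarrow0,\qquad N=\ker(y\colon M/K'\to M/K').
\]
The $R$-module $I$ is projective and contained in $I_{r-1}(K')$. So lifts exist, and they form a torsor under $\Hom_R(I,N)=I^{-1}\otimes_RN$.

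The cokernel of $y$ on the locally free module $M/K'$ is $M/(K'+z^rM)$, which is locally free of rank $d_1+\dots+d_r$. Hence the kernel $N$ is locally free of the same rank and commutes with base change. The same holds for $I^{-1}\otimes_RN$, because $I^{-1}$ is a summand of a finite free $R$-module and twisting by a line bundle does not change lengths. The choice of one lift thus identifies the base change of $\varphi$ to $\Spec T$ with a vector bundle of rank $d_1+\dots+d_r$, as required.

In particular $Y_\ba$ is reduced, so the last assertion can be checked on closed points. There \eqref{eq:graded} gives $\pi(K)=\sum_iD_i=\sum_im_i(D_i-D_{i+r})$.
\end{proof}

From now on all types have size $n$. Let $\iota\colon\Sym^n(C)\to\Sym^n(S)$ be the inclusion, and define Hodge sheaves on $\Sym^n(S)$ by
\[
\CP_\ba=\sigma_{\ba*}\BQ_{\Sym^\ba(S)}(-e(\ba)).
\]

\begin{corollary}\label{cor:curve}
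For each $k$, the Hodge sheaf $\iota^*\CH^k(\CF_{n,\SE})$ has a finite filtration whose graded pieces are the $\iota^*\CP_\ba$ with $2e(\ba)=k$, each occurring once.
\end{corollary}

\begin{proof}
By proper base change and Proposition~\ref{prop:strata}(1), the complex $\iota^*\CF_{n,\SE}$ is an iterated extension of the complexes $(\pi|_{Y_\ba})_!\BQ_{Y_\ba}$ on $\Sym^n(C)$. By Proposition~\ref{prop:strata}(2) and \eqref{eq:affine},
\[
(\pi|_{Y_\ba})_!\BQ_{Y_\ba}\simeq\sigma_{\ba*}\BQ_{\Sym^\ba(C)}\otimes\BL^{e(\ba)}\simeq\iota^*\CP_\ba[-2e(\ba)].
\]
These complexes sit in even degrees, so all connecting maps in the long exact sequences of cohomology sheaves vanish.
\end{proof}

\subsection{Sheaves on the symmetric product}
For a partition $\lambda\vdash n$ with $l$ parts, consider the finite morphism
\[
q_\lambda\colon S^l\longrightarrow\Sym^n(S),\qquad(p_1,\dots,p_l)\longmapsto\sum_i\lambda_i[p_i].
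\]
Given a type $\ba$, form $\lambda$ by taking $a_i$ parts of size $m_i$ for each $i$. Then $q_\lambda$ is the quotient map $\rho\colon S^l\to S^l/G=\Sym^\ba(S)$, where $G=\prod_i\mathfrak S_{a_i}$, followed by $\sigma_\ba$. The natural map $\BQ_{\Sym^\ba(S)}\to(\rho_*\BQ_{S^l})^G$ is an isomorphism, as one sees on stalks. Averaging over $G$, we find that
\begin{equation}\label{eq:summand}
\CP_\ba\ \text{ is a direct summand of }\ q_{\lambda*}\BQ_{S^l}(-e(\ba)).
\end{equation}

\begin{definition}
A Hodge sheaf $\CG$ on $\Sym^n(S)$ is \emph{constant on configurations} if, for every $\lambda\vdash n$ with $l$ parts, the sheaf underlying $q_\lambda^*\CG$ is constant on $S^l_\circ$.
\end{definition}

\begin{lemma}\label{lem:constant}
\leavevmode
\begin{enumerate}
\item The class of Hodge sheaves that are constant on configurations is closed under kernels and cokernels, hence under direct summands.
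\item If $\CG$ is constant on configurations and $\iota^*\CG=0$, then $\CG=0$.
\item The sheaves $\CP_\ba$ and $\CH^k(\CF_{n,\SE})$ are constant on configurations.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A morphism of constant sheaves on the connected space $S^l_\circ$ has constant kernel and cokernel.

(2) The sets $q_\lambda(S^l_\circ)$ cover $\Sym^n(S)$, and $S^l_\circ$ contains the nonempty set $C^l_\circ$.

(3) Let $\mu\vdash n$ have $l'$ parts. For $p\in S^l_\circ$, the fibre of $q_\mu$ over $q_\lambda(p)$ consists of the distinct tuples $(p_{f(1)},\dots,p_{f(l')})$, where $f$ runs through the maps $\{1,\dots,l'\}\to\{1,\dots,l\}$ with $\sum_{f(j)=i}\mu_j=\lambda_i$ for all $i$. So the pullback of $q_\mu$ to $S^l_\circ$ is topologically a trivial finite covering, possibly empty. Hence $q_{\mu*}\BQ_{S^{l'}}$ is constant on configurations, and so is $\CP_\ba$ by \eqref{eq:summand}.

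For $\CH^k(\CF_{n,\SE})$ we recall the standard local triviality argument, cf.~\cite{Ricolfi}. Let $\SI$ be the ideal of the diagonal in $S\times S$. Let $Z_m\to S$ be the Quot scheme, relative to the first projection, of length $m$ quotients of $\mathrm{pr}_2^*\SE\otimes\OO_{S\times S}/\SI^m$. It is projective over $S$, and its fibre over $p$ parametrises the length $m$ quotients of $\SE$ supported at $p$. If $V\subset S$ is a Zariski open set with \'etale coordinates, then $\OO_{V\times V}/\SI^m\simeq\OO_V[s,t]/(s,t)^m$. If moreover $\SE|_V$ is trivial, it follows that $Z_m$ is a product over $V$. Taking direct sums of quotients gives a morphism of reduced schemes
\[
\bigl((Z_{\lambda_1}\times\dots\times Z_{\lambda_l})|_{S^l_\circ}\bigr)_{\mathrm{red}}\longrightarrow\bigl(S^l_\circ\times_{\Sym^n(S)}\Quot^n(\SE)\bigr)_{\mathrm{red}}.
\]
It is proper and bijective, hence a homeomorphism over $S^l_\circ$. By proper base change, $q_\lambda^*R^k\pi_*\BQ$ is constant on each member of a Zariski open cover of $S^l_\circ$. It is then constant on $S^l_\circ$, since the fundamental group of a nonempty Zariski open subset of a smooth connected variety surjects onto that of the variety.
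\end{proof}

\section{Cohomological purity}

\subsection{From the curve to the surface}
We now show that filtrations like the one in Corollary~\ref{cor:curve} extend to all of $\Sym^n(S)$.

\begin{proposition}\label{prop:extension}
Let $\CG$ be a Hodge sheaf on $\Sym^n(S)$ which is constant on configurations.
\begin{enumerate}
\item For every type $\ba$, the map $\iota^*\colon\Hom(\CG,\CP_\ba)\to\Hom(\iota^*\CG,\iota^*\CP_\ba)$ is bijective.
\item If $\iota^*\CG$ has a filtration with graded pieces $\iota^*\CP_{\ba_1},\dots,\iota^*\CP_{\ba_s}$, then $\CG$ has a filtration with graded pieces $\CP_{\ba_1},\dots,\CP_{\ba_s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The claim passes to direct summands of the target. By \eqref{eq:summand} we may therefore replace $\CP_\ba$ by $q_{\lambda*}H_{S^l}$, where $H=\BQ(-e(\ba))$. Put $\CG'=q_\lambda^*\CG$. Since $q_\lambda^{-1}(\Sym^n(C))=C^l$ as a set, adjunction and proper base change turn the map in question into the restriction map
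\[
\Hom(\CG',H_{S^l})\longrightarrow\Hom(\CG'|_{C^l},H_{C^l}).
\]
Pick $x\in C^l_\circ\subset S^l_\circ$. Lemma~\ref{lem:stalk} applies both to $S^l_\circ\subset S^l$ and to $C^l_\circ\subset C^l$. So taking stalks at $x$, which commutes with restriction, identifies both groups with $\Hom_\MHS(\CG'_x,H)$.

(2) We use induction on $s$, the case $s=0$ being Lemma~\ref{lem:constant}(2). Let $\iota^*\CG\twoheadrightarrow\iota^*\CP_{\ba_s}$ be the top quotient of the filtration. By (1) it equals $\iota^*\psi$ for a morphism $\psi\colon\CG\to\CP_{\ba_s}$. The kernel and cokernel of $\psi$ are constant on configurations, by Lemma~\ref{lem:constant}(1) and (3). As $\iota^*$ is exact, it kills the cokernel, so $\psi$ is surjective by Lemma~\ref{lem:constant}(2). Moreover $\iota^*\ker\psi=\ker\iota^*\psi$, so the induction hypothesis applies to $\ker\psi$.
\end{proof}

\subsection{Purity of the direct image}
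We can now prove Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:purity}
The complex $\CF_{n,\SE}$ is an iterated extension of the complexes
\[
\CP_\ba[-2e(\ba)]=\sigma_{\ba*}\BQ_{\Sym^\ba(S)}\otimes\BL^{e(\ba)},
\]
each type $\ba$ of size $n$ occurring once. These complexes are pure of weight $0$, and so is $\CF_{n,\SE}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:curve} and Lemma~\ref{lem:constant}(3), Proposition~\ref{prop:extension}(2) applies to $\CH^k(\CF_{n,\SE})$. This sheaf thus has a filtration whose graded pieces are the $\CP_\ba$ with $2e(\ba)=k$. The truncation triangles exhibit $\CF_{n,\SE}$ as an iterated extension of the $\CH^k(\CF_{n,\SE})[-k]$, which proves the first assertion.

By \eqref{eq:summand}, the complex $\CP_\ba[-2e(\ba)]$ is a direct summand of $q_{\lambda*}\BQ_{S^l}\otimes\BL^{e(\ba)}$, where $S^l$ is smooth and $q_\lambda$ is finite. It is pure by (H2), and purity is preserved by extensions.
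\end{proof}

\section{The decomposition}\label{sec:decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Each extension in Theorem~\ref{thm:purity} is an extension of one pure complex by another. It splits by the vanishing in (H2).
\end{proof}

\begin{remark}
In \cite{JKMRS}, Theorem~\ref{thm:B} is stated in terms of the symmetric algebra $\Sym_\cup$ for the product induced by addition of cycles:
\[
\bigoplus_{n\geq0}\CF_{n,\SE}\simeq\Sym_\cup\Bigl(\,\bigoplus_{m\geq1}q_{(m)*}\BQ_S\otimes\HH^*(\BP^{r-1})\otimes\BL^{(m-1)r}\Bigr).
\]
This is the same statement. Indeed, the argument of $\Sym_\cup$ equals $\bigoplus_{i\geq0}q_{(m_i)*}\BQ_S\otimes\BL^i$. The product over $i$ of the $a_i$-th symmetric power of the $i$-th summand is $\sigma_{\ba*}\BQ_{\Sym^\ba(S)}\otimes\BL^{e(\ba)}$.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:B} and \eqref{eq:summand}, the cohomology $\HH^*_c(\Quot^n(\SE))$ is a sum of direct summands of the $\HH^*_c(S)^{\otimes l}\otimes\BL^{e(\ba)}$. It is therefore pure whenever $\HH^*_c(S)$ is, and similarly without supports. This is the answer given in \cite{JKMRS} to a question of Mozgovoy \cite{Moz}.
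\end{remark}

\end{document}
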